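# Equivalences of $n$-fold categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model structure on strict $n$-fold categories, for every finite or infinite $n$, in which all objects are fibrant and the trivial fibrations are the functors that are full on cells of every type and faithful on top cells. We describe its weak equivalences explicitly, and show that every model structure with these trivial fibrations is a localization of it. This extends to all dimensions the theorems of Campbell, of Moser–Sarazola–Verdugo, and of Leinster on gregarious double equivalences. In contrast, we prove that left properness, and the Moser–Sarazola–Verdugo recipe for producing model structures from lifting conditions, hold precisely when $n\le 2$.

**Contents.** 1. Introduction · 2. Preliminaries: model categories · 3. Preliminaries: $N$-fold categories · 4. Stability of expansions · 5. Canonical equivalences and the gregarious model structure · 6. Constructing model structures on $N$-fold categories · 7. An obstruction in three directions

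## 1. Introduction

An $n$-fold category has objects, $n$ kinds of morphisms, and one type of cell for each subset of the $n$ directions: squares for pairs, cubes for triples, and so on. For $n=2$ these are double categories, and with infinitely many directions they are the strict multiple categories of Grandis and Paré [Gra]. Each direction has its own invertible morphisms, so it is not evident when two such structures should be called equivalent.

For double categories there is now a convincing answer. Campbell [Cam] introduced the *gregarious double equivalences* and a model structure for them. Moser, Sarazola and Verdugo [MSV] proved that every model structure with the same trivial fibrations is a localization of Campbell's, and gave a recipe that produces all the cofibrantly generated ones. Leinster [Lei] showed that gregarious equivalence is the relation generated by these trivial fibrations, and asked which other structures obey the same principle.

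In higher dimensions, Fiore and Paoli [FP] built a Thomason model structure on $n$-fold categories, which models homotopy types. We know of no counterpart of the results above for $n\geq 3$. The purpose of this paper is to determine the dimensions in which they hold.

### Equivalences in every dimension

Let $N$ be a nonempty set of directions, and let $\mathrm{Cat}^N$ be the category of $N$-fold categories. A functor is a *canonical trivial fibration* if every cell lifts along it with any prescribed lift of its boundary, uniquely so for top cells. An $N$-fold category is *contractible* if its functor to the point is a canonical trivial fibration. Two objects are *gregariously equivalent* if both lie in the image of a functor out of a contractible $N$-fold category.

The cells of a given type with a given boundary are themselves the objects of a multiple category in the remaining directions. We call a functor a *gregarious equivalence* if it is surjective up to gregarious equivalence on each of these, and faithful on top cells.

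**Theorem A** (Theorem 5.5). *For every $N$, there is a combinatorial model structure on $\mathrm{Cat}^N$ with the canonical trivial fibrations, in which the weak equivalences are the gregarious equivalences and all objects are fibrant. For $|N|=2$ it is Campbell's model structure.*

These equivalences are canonical in the senses of both [MSV] and [Lei].

**Theorem B** (Corollary 5.6, Theorems 5.8 and 6.4). *The gregarious equivalences form the smallest class that contains the canonical trivial fibrations and satisfies 2-out-of-3. Every model structure on $\mathrm{Cat}^N$ with the canonical trivial fibrations is a localization of the gregarious one, and its weak equivalences and fibrations between fibrant objects are the gregarious ones. If it is cofibrantly generated, it is a left Bousfield localization at a set.*

The proof for double categories in [MSV] takes its path object from Böhm's Gray tensor product [Böh], and uses that canonical trivial fibrations are stable under pushout along cofibrations. We know of no analogue of the first ingredient in three directions, and we show that the second is false there.

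Instead, we fix a cofibrant contractible $N$-fold category $E$ on two marked objects. A homotopy is then recorded by multiplying each cell only with those cells of $E$ that run in the *other* directions. Such data compose strictly, and all the required coherence follows from filling grids in $E$. The overall strategy, a path object with a transport operation, is the one used by Lafont, Métayer and Worytkiewicz [LMW] for globular $\omega$-categories. The passage from there to a model structure adapts arguments of Isaev [Isa].

### The range of the recipe

The recipe of [MSV] starts from a set $J$ of cofibrations satisfying a condition that we call *admissibility* (Definition 6.1). It returns a model structure whose fibrant objects are those injective with respect to $J$; we say that this model structure *realizes* $J$. The recipe makes sense for every $N$, but it works only in low dimensions.

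**Theorem C** (Theorem 7.5). *The following are equivalent:*

1. *$|N|\le 2$;*
2. *the gregarious model structure on $\mathrm{Cat}^N$ is left proper;*
3. *every admissible set is realized by a model structure.*

Left properness for $|N|=2$ is quoted from [MSV]; what is new is the failure of (2) and (3) for all larger $N$. Two parts of the recipe survive in every dimension (Theorem 6.4): each cofibrantly generated model structure with the canonical trivial fibrations realizes an admissible set, and each admissible set is realized by a left semi-model structure.

## 2. Preliminaries: model categories

We introduce expansions and relative homotopies in Section 2.1, and use them in Section 2.2 to give an existence criterion for model structures. The criterion is a variant of those in [Isa, §4]. We include a proof because our hypothesis is different.

Throughout this section, $\mathcal C$ is a locally finitely presentable category, and $I$ is a set of maps between finitely presentable objects. *Cofibration* and *trivial fibration* refer to the weak factorization system generated by $I$. We assume that the domains of the maps in $I$ are cofibrant.

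### 2.1. Expansions and homotopies

**Definition 2.1.** An *expansion* is a cofibration $j\colon A\to B$ together with a trivial fibration $r\colon B\to A$ such that $rj=\mathrm{id}$. For any $g\colon A\to A'$, the pushout $j'\colon A'\to A'\sqcup_A B$ has the retraction $r'=(\mathrm{id},gr)$. We say that *expansions are stable* if $r'$ is always a trivial fibration.

**Definition 2.2.** A *cylinder* for a cofibration $i\colon U\to V$ is a factorization of the fold map
$$V\sqcup_UV\xrightarrow{\ \nabla i\ }Z\longrightarrow V$$
as a cofibration followed by a trivial fibration. Its two ends $\iota_0,\iota_1\colon V\to Z$ are expansions.

Two maps $v,w\colon V\to X$ with $vi=wi$ are *homotopic*, written $v\simeq_Uw$, if $(v,w)$ extends along $\nabla i$. A map $f\colon A\to B$ *lifts up to homotopy* against $i$ if, for all $u\colon U\to A$ and $v\colon V\to B$ with $fu=vi$, there is $\ell\colon V\to A$ with $\ell i=u$ and $f\ell\simeq_Uv$.

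By lifting, homotopy does not depend on the cylinder. It is reflexive, symmetric, and preserved by postcomposition.

**Lemma 2.3.**

(a) *If $v,w\colon V\to X$ agree on $U$, and $pv=pw$ for some trivial fibration $p$, then $v\simeq_Uw$.*

(b) *If expansions are stable, then $\simeq_U$ is transitive.*

*Proof.* For (a), lift $\nabla i$ against $p$. For (b), glue two cylinders end to end. By stability, $Z\sqcup_VZ\to Z\to V$ is a trivial fibration, so the two outer ends are homotopic by (a). Now postcompose with the two given homotopies. ∎

### 2.2. A tool to construct model structures

**Lemma 2.4.** *Suppose that expansions are stable. If $f\colon A\to B$ lifts up to homotopy against all cofibrations, and $gf\colon A\to C$ does so against $I$, then $g$ lifts up to homotopy against $I$.*

*Proof.* Take $i\colon U\to V$ in $I$, and maps $u\colon U\to B$ and $v\colon V\to C$ with $gu=vi$. Let $Y$ be a cylinder for the cofibration $\emptyset\to U$, with ends $\iota_0,\iota_1$. There are $u'\colon U\to A$ and a homotopy $H\colon Y\to B$ from $fu'$ to $u$.

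For $\varepsilon=0,1$, let $M_\varepsilon=Y\sqcup_UV$ be the pushout of $\iota_\varepsilon$ and $i$. By stability, $M_\varepsilon\to V$ is a trivial fibration. Hence it has a section $t_\varepsilon$ with $t_\varepsilon i=\iota_{1-\varepsilon}$.

The map $v'=(gH,v)t_1$ restricts to $gfu'$ on $U$. So there are $\ell\colon V\to A$ with $\ell i=u'$, and a homotopy $G\colon Z\to C$ relative to $U$ from $gf\ell$ to $v'$. Put $w=(H,f\ell)t_0$, so that $wi=u$. It remains to show that $gw\simeq_Uv$.

Let $M$ be obtained by gluing the end $1$ of $Z$ to $M_1$ along $t_1$. Then $M\to M_1\to V$ is a trivial fibration, and $G$ and $(gH,v)$ define a map $\Phi\colon M\to C$. The end $0$ of $Z$ and the map $Y\to M_1$ define a map $\psi\colon M_0\to M$ over $V$. Both $\psi t_0$ and $V\to M_1\to M$ are sections of $M\to V$ restricting to $\iota_1$ on $U$, so they are homotopic by Lemma 2.3(a). Their composites with $\Phi$ are $gw$ and $v$. ∎

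**Proposition 2.5.** *Suppose that expansions are stable. The following conditions on a map $f$ are equivalent:*

1. *$f=pj$ for an expansion $j$ and a trivial fibration $p$;*
2. *$f$ lifts up to homotopy against all cofibrations;*
3. *$f$ lifts up to homotopy against $I$.*

*These maps are the weak equivalences of a combinatorial model structure with generating cofibrations $I$, in which all objects are fibrant. A set $J_0$ of generating trivial cofibrations is given by the ends $\iota_0\colon V\to Z$ of cylinders for the maps in $I$.*

*Proof.* We first make two observations about $J_0$.

Every relative $J_0$-cell complex $A\to B$ is an expansion. At successor stages this follows from stability. At limit stages it follows because a filtered colimit of trivial fibrations onto $A$ is a trivial fibration.

If $p$ satisfies (3) and has the right lifting property against $J_0$, then $p$ is a trivial fibration. Indeed, lift the homotopy from $p\ell$ to $v$, starting at $\ell$; its other end is a strict lift.

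Now assume (1), and let $r$ be the retraction of $j$. Given a lifting problem $(u,v)$, choose $\ell'$ with $\ell'i=ju$ and $p\ell'=v$, and set $\ell=r\ell'$. Then $j\ell\simeq_U\ell'$ by Lemma 2.3(a), so $f\ell\simeq_Uv$. This proves (2), which implies (3).

Assume (3), and factor $f=pj$ by the small object argument for $J_0$. Then $j$ is an expansion, so it satisfies (2). By Lemma 2.4, $p$ satisfies (3), and so $p$ is a trivial fibration. This proves (1).

Let $\mathcal W$ be the class of these maps. By (2) it is closed under retracts, and by Lemma 2.3(b) under composition. If $f,gf\in\mathcal W$, then $g\in\mathcal W$ by Lemma 2.4. Next, applying (2) to $\nabla i$ shows that
$$g\in\mathcal W,\quad vi=wi,\quad gv\simeq_Ugw\qquad\Longrightarrow\qquad v\simeq_Uw.\tag{2.1}$$
It follows that $g,gf\in\mathcal W$ implies $f\in\mathcal W$.

Together with the two observations, this verifies the hypotheses of the recognition theorem [Hov, Theorem 2.1.19]. All objects are fibrant because the maps in $J_0$ have retractions. ∎

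## 3. Preliminaries: $N$-fold categories

We fix notation for cells and arrays in Section 3.1, and introduce the canonical trivial fibrations in Section 3.2. The auxiliary notions here also make sense for the empty set of directions, where an $\emptyset$-fold category is a set.

### 3.1. Cells and arrays

**Definition 3.1.** An *$N$-fold category* $A$ has a set $A_S$ of *$S$-cells* for every finite $S\subseteq N$. For every $i\in S$, the set $A_S$ is the set of morphisms of a category with objects $A_{S\setminus i}$, source $s_i$, target $t_i$, identities $e_i$, and composition $\circ_i$, written in diagrammatic order. The structure maps in each direction are required to be functors for every other direction.

The $\emptyset$-cells are the *objects*. If $N$ is finite, the $N$-cells are the *top cells*. Cells obtained by applying maps $e_i$ are *degenerate*. The category $\mathrm{Cat}^N$ of $N$-fold categories and strict functors is locally finitely presentable.

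**Notation 3.2.** Let $m=(m_i)_{i\in N}$ be a finitely supported family of natural numbers. The *grid of size $m$* is the box $\prod_i[0,m_i]$, subdivided into unit cubes. Its *faces* are the products $F=\prod_iF_i$ in which each $F_i$ is $\{a\}$ or $[a,a+1]$ for an integer $a$. The *type* $\tau(F)$ is the set of those $i$ for which $F_i$ is an interval. For $i\in\tau(F)$, we obtain faces $s_iF$ and $t_iF$ by replacing $F_i$ with its endpoints.

An *array* in $A$ on this grid is a family of cells $a_F\in A_{\tau(F)}$ compatible with all $s_i$ and $t_i$.

Write $1_S$ for the indicator function of $S$. The grid of size $1_S$ is the *$S$-cube*, and we denote its top face by $\square$. An array on it is an $S$-cell $a$ together with its iterated faces $a_F$. A compatible family indexed by the proper faces only is an *$S$-boundary*, and $\partial a$ denotes the boundary of $a$. We write $\square^S$ and $\partial\square^S$ for the $N$-fold categories representing $S$-cells and $S$-boundaries. Their cells are the faces, respectively the proper faces, of the $S$-cube and their degeneracies.

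**Notation 3.3.** From $A$ we obtain the following structures with fewer directions.

- For $D\subseteq N$, the $D$-fold category $A|_D$ consists of the cells whose type is contained in $D$.
- For finite $S$, the $(N\setminus S)$-fold category $A^S$ has as $R$-cells the $(S\cup R)$-cells of $A$.
- The $(N\setminus S)$-fold category $\partial^SA$ has as $R$-cells the compatible families $a_F\in A_{\tau(F)\cup R}$, indexed by the proper faces of the $S$-cube. Its objects are the $S$-boundaries.
- For an $S$-boundary $u$, we let $A^S(u)$ be the fiber of $\partial\colon A^S\to\partial^SA$ over $u$. Its objects are the $S$-cells with boundary $u$.

### 3.2. Canonical cofibrations and trivial fibrations

**Definition 3.4.** A functor $r\colon B\to A$ is a *canonical trivial fibration* if the following holds. For every $S$-boundary $u$ in $B$ and every $S$-cell $a$ of $A$ with $\partial a=ru$, there is an $S$-cell $b$ with $\partial b=u$ and $rb=a$; moreover, $b$ is unique if $S=N$.

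These are the maps with the right lifting property against the set $I$ consisting of all inclusions $\partial\square^S\to\square^S$ and, when $N$ is finite, the fold map $\square^N\sqcup_{\partial\square^N}\square^N\to\square^N$. These objects are finitely presentable. They are also cofibrant, being built by attaching their faces one at a time. So Section 2 applies, and from now on *cofibration* and *trivial fibration* refer to this set $I$.

We call $X$ *contractible* if $X\to 1$ is a trivial fibration. In that case, any array in $X$ given on a subcomplex of a grid extends to the whole grid, by filling in the missing faces in order of dimension.

**Lemma 3.5.**

(a) *The restriction functor $\mathrm{Cat}^N\to\mathrm{Cat}^D$ preserves cofibrations.*

(b) *If $B\to A$ is a trivial fibration, then $B^S\to A^S\times_{\partial^SA}\partial^SB$ is a trivial fibration of $(N\setminus S)$-fold categories.*

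*Proof.* Restriction has a right adjoint $\rho$. An $S$-cell of $\rho X$ is a family of $(S\cap D)$-cells of $X$ indexed by the vertices of the $(S\setminus D)$-cube; the structure is pointwise in the directions of $D$ and codiscrete in the others. If $S\subseteq D$, then $S$-cells and $S$-boundaries in $\rho X$ are those of $X$. Otherwise, every $S$-boundary in $\rho X$ has exactly one filler. Hence $\rho$ preserves trivial fibrations, which proves (a).

For (b), a lifting problem for an $R$-cell against this map is exactly a lifting problem for an $(S\cup R)$-cell against $B\to A$, and top cells correspond to top cells. ∎

## 4. Stability of expansions

This section proves that expansions of $N$-fold categories are stable. In Section 4.1 we deduce this from the existence of a functor $P$ that plays the role of a path object. We construct $P$ in Sections 4.2 and 4.3, and establish its properties in Section 4.4.

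### 4.1. Reduction to a path object

**Proposition 4.1.** *There is a functor $P\colon\mathrm{Cat}^N\to\mathrm{Cat}^N$, with natural maps $\sigma\colon A\to PA$ and $d_0,d_1\colon PA\to A$ satisfying $d_0\sigma=d_1\sigma=\mathrm{id}$, that has the following properties.*

**(P1)** *For every trivial fibration $B\to A$, the map $PB\to PA\times_{A\times A}(B\times B)$ is a trivial fibration.*

**(P2)** *To each $S$-boundary $h$ in $PA$ and each $S$-cell $a$ of $A$ with $\partial a=d_0h$, one can assign, naturally in $A$, an $S$-cell $\mathrm{tr}(h,a)$ with boundary $d_1h$. This assignment satisfies $\mathrm{tr}(\sigma\partial a,a)=a$. If $N$ is finite, then $\mathrm{tr}(\partial k,d_0k)=d_1k$ for every top cell $k$ of $PA$.*

Let us first see how this gives the result.

**Theorem 4.2.** *Expansions in $\mathrm{Cat}^N$ are stable.*

*Proof.* Let $j\colon A\to B$ be an expansion with retraction $r$. Lifting the cofibration $j$ against the map in (P1) gives $H\colon B\to PB$ with
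$$Hj=\sigma j,\qquad d_0H=jr,\qquad d_1H=\mathrm{id},\qquad (Pr)H=\sigma r.$$
Let $j'\colon A'\to B'$ be a pushout of $j$, with induced retraction $r'$. The maps $B\xrightarrow{H}PB\to PB'$ and $\sigma j'$ agree on $A$, so they define $H'\colon B'\to PB'$. Checking on $B$ and on $A'$ separately, we find
$$d_0H'=j'r',\qquad d_1H'=\mathrm{id},\qquad (Pr')H'=\sigma r'.$$

Let $u$ be an $S$-boundary in $B'$, and let $a$ be an $S$-cell of $A'$ with $\partial a=r'u$. Then $b=\mathrm{tr}(H'u,j'a)$ has boundary $u$, and by naturality $r'b=\mathrm{tr}(\sigma\partial a,a)=a$.

If $b$ is any top cell of $B'$, then $b=d_1H'b=\mathrm{tr}(H'\partial b,j'r'b)$. So $b$ is determined by $\partial b$ and $r'b$. Hence $r'$ is a trivial fibration. ∎

### 4.2. Prisms

Fix a factorization $\{x,y\}\to E\to 1$ as a cofibration followed by a trivial fibration, where $\{x,y\}=1\sqcup1$.

**Definition 4.3.** An *$S$-prism* in $A$ is a family of $(N\setminus\tau(F))$-fold functors
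$$h_F\colon E|_{N\setminus\tau(F)}\longrightarrow A^{\tau(F)},$$
indexed by the faces $F$ of the $S$-cube, such that
$$s_ih_F(z)=h_{s_iF}(z)\quad\text{and}\quad t_ih_F(z)=h_{t_iF}(z)$$
for all $i\in\tau(F)$ and all cells $z$ of $E|_{N\setminus\tau(F)}$.

Prisms are the cells of an $N$-fold category $QA$. Sources and targets are given by restricting the family. Composites and identities are given by
$$(h\circ_ih')_F(z)=\begin{cases}h_F(z)\circ_ih'_F(z)& i\in\tau(F),\\ h_F(z)&F_i=\{0\},\\ h'_F(z)&F_i=\{1\},\end{cases}\qquad (e_ih)_F(z)=\begin{cases}e_ih_{F'}(z)&i\in\tau(F),\\ h_{F'}(z)&i\notin\tau(F),\end{cases}$$
where $F'$ is the projection of $F$ that forgets direction $i$. These are again prisms by the interchange laws, and the axioms for $QA$ follow face by face from those for $A$.

The construction is functorial in $A$. We define natural maps $d_0,d_1\colon QA\to A$ by $d_0h=h_\square(x)$ and $d_1h=h_\square(y)$. We define $\sigma\colon A\to QA$ by letting $(\sigma a)_F(z)$ be the degenerate cell on $a_F$ in the directions of $z$.

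Our main tool is a way of pasting prisms along an array in $E$.

**Construction 4.4.** Let $S$ be finite, and let $m$ be supported in $S$. The *dual grid* is the grid of size $m+1_S$. Its *boundary* consists of the faces whose $i$-th component is $\{0\}$ or $\{m_i+1\}$ for some $i\in S$. A face $F$ of the original grid has a dual face $F^*$, given for $i\in S$ by
$$F_i^*=[a,a+1]\ \text{ if }F_i=\{a\},\qquad F_i^*=\{a+1\}\ \text{ if }F_i=[a,a+1].$$
Its type is $S\setminus\tau(F)$.

Let $h$ be an array in $QA$ of size $m$; equivalently, a compatible family of functors $h_F$ indexed by the faces of the grid. Let $\lambda$ be an array in $E$ on the dual grid. Each $h_F(\lambda_{F^*})$ is then an $S$-cell of $A$. We arrange these cells in the order
$$\{0\},\ [0,1],\ \{1\},\ \dots,\ \{m_i\}$$
in each direction $i\in S$. Neighboring cells match: for $i\in\tau(F)$ we have $F^*=t_i((s_iF)^*)$, and so
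$$s_ih_F(\lambda_{F^*})=h_{s_iF}(\lambda_{F^*})=t_ih_{s_iF}(\lambda_{(s_iF)^*}),$$
and similarly for targets. We denote the composite of all these cells by $\langle h,\lambda\rangle_S\in A_S$. It is natural in $A$.

**Lemma 4.5.**

(a) *We have $s_i\langle h,\lambda\rangle_S=\langle s_ih,s_i\lambda\rangle_{S\setminus i}$, where $s_ih$ and $s_i\lambda$ are the restrictions to the $i$-source sides of their grids. The same holds for $t_i$.*

(b) *Let $h$ be a single prism. If $\lambda$ is constant at an object $z$, then $\langle h,\lambda\rangle_S$ is $h_\square(z)$, made degenerate in the remaining directions of $S$. If $h=\sigma a$, then for every $\lambda$ it is $a$, made degenerate in the same way.*

*Proof.* For (a), take the $i$-sources of the cells with $F_i=\{0\}$. In both cases of (b), the cells being composed are the stated cell surrounded by identities on its faces. ∎

### 4.3. Coherent prisms

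**Definition 4.6.** If $N$ is infinite, set $PA=QA$.

If $N$ is finite, call an array $h$ in $QA$ *coherent* if $\langle h,\lambda\rangle_N$ depends only on the restriction of $\lambda$ to the boundary of the dual grid. Let $PA$ consist of the prisms all of whose faces, including the prism itself, are coherent.

**Example 4.7.** If $|N|=1$, we may take $E$ to be the free-living isomorphism. Coherence is then naturality, and $PA$ is the category of isomorphisms in $A$.

**Lemma 4.8.** *The prisms in $PA$ form a sub-$N$-fold category of $QA$. It is functorial in $A$ and contains the image of $\sigma$.*

*Proof.* We may assume that $N$ is finite, and we drop the subscript $N$. The last sentence follows from naturality and Lemma 4.5(b).

Closure under faces holds by definition. A face of $e_ih$ is a face of $h$ or an identity on one. A face of $h\circ_ih'$ is a face of $h$, a face of $h'$, or a composite of two such faces. So it suffices to show that $e_ih$ and $h\circ_ih'$ are coherent for $h,h'$ in $PA$.

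*Identities.* The dual grid for $e_ih$ has length $2$ in direction $i$. In the pasting $\langle e_ih,\lambda\rangle$, the layer $F_i=[0,1]$ consists of identities in direction $i$. By functoriality of the $h_F$, we get $\langle e_ih,\lambda\rangle=\langle h,\bar\lambda\rangle$, where $\bar\lambda$ is obtained by composing $\lambda$ in direction $i$. The boundary of $\bar\lambda$ is determined by that of $\lambda$, so $e_ih$ is coherent.

*Composites.* The prisms $h,h'$ form an array $H$ of length $2$ in direction $i$, whose dual grid has length $3$ in that direction. We first show that $H$ is coherent.

Let $\Pi_1$ and $\Pi_2$ be the hyperplanes of the dual grid at heights $1$ and $2$ in direction $i$. For an array $\mu$ on the dual grid, write $\mu_{[a,b]}$ for its part between heights $a$ and $b$. Then
$$\langle H,\mu\rangle=\langle s_ih,\mu_{[0,1]}\rangle\circ_iC\circ_i\langle h',\mu_{[1,3]}\rangle,$$
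where $C$, the composite of the layer $F_i=[0,1]$, depends only on $\mu|_{\Pi_1}$. Since $s_ih$ and $h'$ are coherent, $\langle H,\mu\rangle$ depends only on the restriction of $\mu$ to the boundary and to $\Pi_1$. Symmetrically, since $h$ and $t_ih'$ are coherent, it depends only on the restriction of $\mu$ to the boundary and to $\Pi_2$.

Suppose that $\mu$ and $\mu'$ have the same boundary. The two hyperplanes are disjoint and $E$ is contractible. So there is an array $\nu$ with that boundary which agrees with $\mu$ on $\Pi_1$ and with $\mu'$ on $\Pi_2$. Then
$$\langle H,\mu\rangle=\langle H,\nu\rangle=\langle H,\mu'\rangle,$$
so $H$ is coherent.

Finally, $\langle h\circ_ih',\lambda\rangle=\langle H,\hat\lambda\rangle$, where $\hat\lambda$ is obtained from $\lambda$ by inserting a layer of identities in direction $i$ at height $1$. The boundary of $\hat\lambda$ is determined by that of $\lambda$, so $h\circ_ih'$ is coherent. ∎

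### 4.4. Lifting and transport

*Proof of Proposition 4.1.* **(P1).** Let $r\colon B\to A$ be a trivial fibration. A lifting problem against $\partial\square^S\to\square^S$ consists of:

- an $S$-boundary $h=(h_F)$ in $PB$;
- an $S$-cell $k$ of $PA$ with boundary $(rh_F)$;
- $S$-cells $b_0,b_1$ of $B$ with $\partial b_\varepsilon=d_\varepsilon h$ and $rb_\varepsilon=d_\varepsilon k$.

These data form a commutative square of $(N\setminus S)$-fold categories
$$\begin{array}{ccc}\{x,y\}&\xrightarrow{\ (b_0,b_1)\ }&B^S\\ \downarrow&&\downarrow\\ E|_{N\setminus S}&\xrightarrow{\ (k_\square,\,h)\ }&A^S\times_{\partial^SA}\partial^SB.\end{array}$$
By Lemma 3.5 it has a diagonal filler $h_\square$. This completes $h$ to a prism over $k$ with ends $b_0,b_1$, which finishes the argument if $N$ is infinite.

Suppose that $N$ is finite, and let $\lambda,\lambda'$ have the same boundary. The top cells $\langle h,\lambda\rangle_N$ and $\langle h,\lambda'\rangle_N$ have the same boundary by Lemma 4.5(a), and the same image under $r$ because $k$ is coherent. Hence they are equal, and $h$ lies in $PB$. If $S=N$, the right vertical map is a bijection of sets, so the lift is unique.

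**(P2).** For each $S$, choose an array $\lambda^S$ in $E$ on the dual grid of the $S$-cube that is $x$ at the central vertex and constant at $y$ on the boundary. (For $S=\emptyset$ the boundary is empty.) This is possible because $E$ is contractible.

Given $h$ and $a$ with $\partial a=d_0h$, define $\mathrm{tr}(h,a)$ by the pasting of Construction 4.4 with $\lambda=\lambda^S$, putting $a$ in place of the missing central cell $h_\square(x)$. The hypothesis on $\partial a$ says exactly that $a$ matches its neighbors. This definition is natural in $A$.

The faces of this pasting do not involve the central cell, and are computed as in Lemma 4.5(a). As $\lambda^S$ is constant at $y$ on the boundary, Lemma 4.5(b) shows that they form $d_1h$. The same lemma gives $\mathrm{tr}(\sigma\partial a,a)=\langle\sigma a,\lambda^S\rangle_S=a$.

Lastly, a top cell $k$ of $PA$ is coherent, so
$$\mathrm{tr}(\partial k,d_0k)=\langle k,\lambda^N\rangle_N=\langle k,\mathrm{const}_y\rangle_N=d_1k.\qquad∎$$

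## 5. Canonical equivalences and the gregarious model structure

We now have the model structure of Proposition 2.5 on $\mathrm{Cat}^N$. We identify its weak equivalences in Section 5.1, and prove their minimality in Section 5.2.

### 5.1. The gregarious model structure

**Definition 5.1.** Two objects of a $D$-fold category $X$ are *gregariously equivalent* if both lie in the image of some functor from a contractible $D$-fold category to $X$.

**Definition 5.2.** A functor $f\colon A\to B$ of $N$-fold categories is a *gregarious equivalence* if:

1. for every finite $S\subseteq N$ and every $S$-boundary $u$ in $A$, each object of $B^S(fu)$ is gregariously equivalent to one in the image of $A^S(u)$;
2. top cells of $A$ with the same boundary and the same image under $f$ are equal.

**Remark 5.3.** Gregarious equivalence of objects is equality for $D=\emptyset$, and isomorphism for $|D|=1$. For $|D|=2$, the double category $\mathrm{Sq}E_{\mathrm{adj}}$ representing Campbell's gregarious adjoint equivalences is contractible, and the inclusion of its two objects is a cofibration [MSV, §5.2]. So Definition 5.1 agrees with his notion. Consequently, Definition 5.2 gives the equivalences of categories for $|N|=1$ and the gregarious double equivalences for $|N|=2$.

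**Lemma 5.4.** *Two $S$-cells of $A$ with boundary $u$ are homotopic relative to $\partial\square^S$ if and only if they are gregariously equivalent in $A^S(u)$.*

*Proof.* Let $Z$ be a cylinder for $\partial\square^S\to\square^S$, and let $\partial$ denote the tautological $S$-boundary in $Z$ and in $\square^S$. By Lemma 3.5(b), the map $Z^S(\partial)\to(\square^S)^S(\partial)=1$ is a trivial fibration. So a homotopy gives a functor to $A^S(u)$ from a contractible $(N\setminus S)$-fold category, with both cells in its image.

Conversely, let $X$ be a contractible $(N\setminus S)$-fold category. Form $\Sigma X$ by adjoining to $\partial\square^S$ an $(S\cup R)$-cell for each $R$-cell of $X$. In a direction $i\in S$, the new cells have as faces the degenerate cells on $s_i\square$ and $t_i\square$, and they are composable only with identities. In the other directions they have the structure of $X$. A functor $X\to A^S(u)$ extends $u$ to a functor $\Sigma X\to A$.

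The projection $\Sigma X\to\Sigma1=\square^S$ is a trivial fibration. Indeed, it is an isomorphism over $\partial\square^S$, and a lifting problem for any other cell is a filling problem in $X$. By Lemma 2.3(a), any two objects of $X$ therefore give homotopic $S$-cells of $\Sigma X$, and hence of $A$. ∎

**Theorem 5.5.** *For every nonempty set $N$, there is a combinatorial model structure on $\mathrm{Cat}^N$ with the canonical trivial fibrations, whose weak equivalences are the gregarious equivalences. All objects are fibrant.*

*Proof.* By Theorem 4.2, Proposition 2.5 applies. By Lemma 5.4, lifting up to homotopy against the maps $\partial\square^S\to\square^S$ is condition (1) of Definition 5.2. The fold map in $I$ is an epimorphism, so homotopy relative to it is equality, and lifting up to homotopy against it is condition (2). ∎

We call this the *gregarious model structure*, and its fibrations the *gregarious fibrations*. By Remark 5.3, it is Campbell's model structure when $|N|=2$.

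### 5.2. The canonical equivalences

**Corollary 5.6.** *The gregarious equivalences form the smallest class of functors that contains the trivial fibrations and satisfies 2-out-of-3. Two $N$-fold categories $A,B$ are connected by a zigzag of gregarious equivalences if and only if there is a span of trivial fibrations $A\leftarrow C\to B$.*

*Proof.* By Proposition 2.5(1), a gregarious equivalence has the form $pj$ with $rj=\mathrm{id}$, for trivial fibrations $p$ and $r$. This proves the first claim and provides a span $(r,p)$. Spans of trivial fibrations can be reversed, and composed by pullback. ∎

The second claim is Leinster's principle [Lei] for $N$-fold categories.

Call an object $X$ *$k$-injective* if $X\to1$ has the right lifting property against $k$, and similarly for a set of maps. We will use the following standard argument.

**Lemma 5.7.** *Let $k\colon U\to V$ be a cofibration and $p\colon X\to Y$ a gregarious fibration. If $X$ is $k$-injective and $Y$ is $\nabla k$-injective, then $p$ has the right lifting property against $k$.*

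*Proof.* Given a lifting problem $(u,v)$, extend $u$ to $\ell\colon V\to X$. Since $Y$ is $\nabla k$-injective, there is a homotopy $Z\to Y$ from $p\ell$ to $v$ relative to $U$. The end $\iota_0$ is a gregarious trivial cofibration, so this homotopy lifts to one starting at $\ell$. Its other end solves the lifting problem. ∎

**Theorem 5.8.** *Every model structure $\mathcal M$ on $\mathrm{Cat}^N$ with the canonical trivial fibrations is a localization of the gregarious one: it has the same cofibrations, and its weak equivalences include the gregarious ones. A functor between fibrant objects of $\mathcal M$ is a weak equivalence (resp. fibration) if and only if it is a gregarious equivalence (resp. gregarious fibration).*

*Proof.* The first claim follows from Corollary 5.6. It implies that all fibrations of $\mathcal M$ are gregarious fibrations.

If $k$ is a trivial cofibration of $\mathcal M$, then so is $\nabla k$. This follows by 2-out-of-3, since $\iota_0$ is the composite of a pushout of $k$ with $\nabla k$. By Lemma 5.7, every gregarious fibration between fibrant objects of $\mathcal M$ is thus a fibration of $\mathcal M$.

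Finally, let $f\colon X\to Y$ be a weak equivalence between fibrant objects of $\mathcal M$. Factor it as a relative $J_0$-cell complex $j\colon X\to X'$ followed by a gregarious fibration $p$. As $j$ is an expansion, there is a trivial fibration $X'\to X$, so $X'$ is fibrant in $\mathcal M$. Then $p$ is both a fibration and a weak equivalence of $\mathcal M$, hence a canonical trivial fibration. So $f$ is a gregarious equivalence. ∎

## 6. Constructing model structures on $N$-fold categories

We now formulate the recipe of [MSV, §6.1] for arbitrary $N$, and prove the parts of it that hold in general.

**Definition 6.1.** A set $J$ of cofibrations with cofibrant domains is *admissible* if:

1. it contains a set of generating trivial cofibrations of the gregarious model structure;
2. every gregarious fibration between $J$-injective objects has the right lifting property against $J$.

A model structure *realizes* $J$ if it has the canonical trivial fibrations and its fibrant objects are the $J$-injective ones.

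Admissible sets are plentiful. The following construction is a version of the usual generation of anodyne extensions [Cis].

**Lemma 6.2.** *For every set $K$ of cofibrations with cofibrant domains, the set*
$$J(K)=J_0\cup\{\nabla^nk: k\in K,\ n\ge0\}$$
*is admissible.*

*Proof.* The domains are cofibrant, and condition (2) follows from Lemma 5.7. ∎

Recall that $X$ is *$J$-local* if each map in $J$ induces an equivalence on derived mapping spaces into $X$. Here these are computed in the gregarious model structure.

**Proposition 6.3.** *If $J$ is admissible, then the $J$-injective objects are exactly the $J$-local ones.*

*Proof.* Let $X_\bullet$ be a Reedy fibrant simplicial resolution of $X$ with $X_0=X$; see [Hov, §5.4]. For $j\colon U\to V$ in $J$, the map $\mathrm{Hom}(V,X_\bullet)\to\mathrm{Hom}(U,X_\bullet)$ is a Kan fibration modeling the map of derived mapping spaces. So $X$ is $J$-local if and only if every matching map $X_n\to M_nX$ has the right lifting property against $J$. For $n=0$, this says that $X$ is $J$-injective.

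Conversely, let $X$ be $J$-injective. Each $X_n$ admits a trivial fibration to $X$, so it is $J$-injective. The map $M_nX\to1$ is a finite composite of pullbacks of matching maps of lower degree, so by induction $M_nX$ is $J$-injective too. By admissibility, the gregarious fibration $X_n\to M_nX$ has the right lifting property against $J$. ∎

We use three published facts about a combinatorial model category whose generating cofibrations have cofibrant domains.

- Its generating trivial cofibrations can be chosen with cofibrant domains [Bar, Corollary 2.7].
- Its left Bousfield localization at any set exists as a left semi-model structure, with the same cofibrations and with the local objects as fibrant objects [BW].
- If it is left proper, this localization exists as a model structure (Smith; see [Bar, Theorem 4.7]).

**Theorem 6.4.**

(a) *Every cofibrantly generated model structure on $\mathrm{Cat}^N$ with the canonical trivial fibrations realizes an admissible set $J$, and is the left Bousfield localization of the gregarious model structure at $J$.*

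(b) *For every admissible $J$, there is a left semi-model structure with the canonical cofibrations whose fibrant objects are the $J$-injective ones. If the gregarious model structure is left proper, then $J$ is realized by a model structure.*

*Proof.* For (a), let $J$ be the union of $J_0$ with a set of generating trivial cofibrations having cofibrant domains. By Theorem 5.8, $J$ is admissible and the fibrant objects are the $J$-injective ones. By Proposition 6.3, these are the $J$-local objects. Derived mapping spaces into them are the same in both model structures, so the weak equivalences are the $J$-local equivalences.

For (b), localize at $J$ and apply Proposition 6.3. ∎

## 7. An obstruction in three directions

We show that the semi-model structures of Theorem 6.4(b) cannot always be improved to model structures. In Section 7.1 we construct a category $A$, a trivial fibration $\tilde A\to A$, and a $3$-cocycle on $\tilde A$. In Section 7.2 we show that, once two squares are added, the cocycle detects a cube that is degenerate over $A$. Theorem C follows in Section 7.3.

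Until Theorem 7.5, we assume that $\{1,2,3\}\subseteq N$ and put $M=N\setminus\{1\}$. For objects $a,b$ of an $N$-fold category $Y$, we write $Y(a,b)$ for the $M$-fold category $Y^{\{1\}}(a,b)$. Composition in direction $1$ gives functors $Y(a,b)\times Y(b,c)\to Y(a,c)$, which we denote by juxtaposition. A *$2$-cell* is a morphism in direction $2$ of some $Y(a,b)$.

Conversely, a category enriched in $(\mathrm{Cat}^M,\times)$ defines an $N$-fold category, in which the cells whose type omits $1$ are degenerate on objects. An enriched functor that is the identity on objects and a trivial fibration on homs is then a trivial fibration.

### 7.1. A category and a cocycle

**Notation 7.1.** For a set of directions $D$, let $C^k_D$ be the $D$-fold category whose $S$-cells are the functions from the $k$-dimensional faces of the $S$-cube to $\mathbb F_2$. Composition in direction $i$ adds the values on faces whose type contains $i$, and keeps the values on the two outer sides. Identities in direction $i$ take the value $0$ on faces whose type contains $i$.

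Summing over facets defines functors $\delta\colon C_D^k\to C_D^{k+1}$ with $\delta\delta=0$. Let $Z^k_D$ be the kernel of $\delta$ on $C^k_D$. A functor $Y\to Z_D^k$ is the same as a *$k$-cocycle*: an $\mathbb F_2$-valued function on the $k$-dimensional cells of $Y$ that is additive for all compositions and sums to zero over the facets of each $(k+1)$-dimensional cell. A cocycle vanishes on degenerate cells.

Every $S$-boundary in $C^k_D$ has a filler, which is unique if $|S|>k$. Since $|M|\ge2$, the $M$-fold categories
$$\mathbb I=C^0_M\qquad\text{and}\qquad\mathbb D=C^0_M\times C^1_M$$
are contractible. Both have two objects, which we call $m_0$ and $m_1$. The functors
$$u=(\mathrm{id},0),\quad v=(\mathrm{id},\delta)\colon\ \mathbb I\to\mathbb D$$
agree on objects, and the $2$-cocycle $\kappa=\delta\,\mathrm{pr}_2\colon\mathbb D\to Z_M^2$ vanishes on both their images. One can picture $\mathbb D$ as a disk bounded by the arcs $u$ and $v$.

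**Construction 7.2.** Let $A$ be the category with objects $0,\dots,5$ generated by arrows
$$f_0,f_1\colon0\to1,\quad m_0,m_1\colon1\to2,\quad g_0,g_1\colon2\to3,\quad w\colon1\to4,\quad w'\colon5\to2,$$
subject to the following relations, for $a,b\in\{0,1\}$:
$$f_am_0=f_am_1,\qquad m_0g_b=m_1g_b,\qquad f_0w=f_1w,\qquad w'g_0=w'g_1.$$
We regard $A$ as enriched in $\mathrm{Cat}^M$, with discrete homs.

Let $\tilde A$ have the same objects and homs, except that
$$\tilde A(0,2)=\{f_0,f_1\}\times\mathbb I,\qquad\tilde A(1,3)=\mathbb I\times\{g_0,g_1\},\qquad\tilde A(0,3)=\{f_0,f_1\}\times\mathbb D\times\{g_0,g_1\}.$$
Composition along $0\to1\to2$ and $1\to2\to3$ is given by the inclusion $\{m_0,m_1\}\to\mathbb I$. Composition along $0\to2\to3$ is given by $u$, and along $0\to1\to3$ by $v$. This is associative because $u$ and $v$ agree on objects. Collapsing $\mathbb I$ and $\mathbb D$ gives a trivial fibration $\tilde A\to A$.

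Define a function $c$ on the $3$-dimensional cells of $\tilde A$ to be $\kappa$ on the summand $\{f_0\}\times\mathbb D\times\{g_0\}$ of $\tilde A(0,3)$, and $0$ elsewhere. It is additive in direction $1$ because $\kappa u=\kappa v=0$. The other conditions on a cocycle follow from those for $\kappa$, since faces in direction $1$ are degenerate. We thus obtain a functor
$$c\colon\tilde A\to\mathbb K:=Z^3_N.$$

### 7.2. An essential cube

**Lemma 7.3.** *Consider a commutative square*
$$\begin{array}{ccc}\tilde A&\longrightarrow&Y\\ \downarrow&&\ \downarrow\psi\\ A&\longrightarrow&X.\end{array}$$
*Suppose that $c$ extends to $Y$, and that $Y$ contains $2$-cells $\gamma\colon f_0\Rightarrow f_1$ and $\theta\colon g_0\Rightarrow g_1$. Then $\psi$ is not a gregarious equivalence.*

*Proof.* We use the same names for cells of $\tilde A$ and their images in $Y$, and for $c$ and its extension.

Let $\mu\colon m_0\to m_1$ be the morphism of $\mathbb I$ in direction $2$. It gives $2$-cells $\beta_a=(f_a,\mu)$ in $\tilde A(0,2)$ and $\beta'_b=(\mu,g_b)$ in $\tilde A(1,3)$. The parallel $2$-cells $\beta_ag_b$ and $f_a\beta'_b$ are the copies of $u\mu$ and $v\mu$ in the summand $(a,b)$ of $\tilde A(0,3)$.

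Since $\mathbb D$ is contractible, this summand contains $\{2,3\}$-cells
$$\alpha_{ab}\colon\beta_ag_b\to f_a\beta_b',\qquad\bar\alpha_{ab}\colon f_a\beta'_b\to\beta_ag_b,$$
with the indicated source and target in direction $3$, and with degenerate faces in direction $2$. Each has exactly one edge labeled $1$ in $C^1_M$, namely $v\mu$. So $c$ takes the value $1$ on $\alpha_{00}$ and $\bar\alpha_{00}$, and $0$ on the others.

Factor $\gamma$ as $\gamma_a\colon f_0\Rightarrow f_a$ followed by $\gamma^a\colon f_a\Rightarrow f_1$, where one factor is an identity. Define $\theta_b$ and $\theta^b$ likewise. In $Y(0,3)$, set
$$L_{ab}=(\gamma_am_0\theta_b)\circ_2(\beta_ag_b)\circ_2(\gamma^am_1\theta^b),\qquad R_{ab}=(\gamma_am_0\theta_b)\circ_2(f_a\beta'_b)\circ_2(\gamma^am_1\theta^b).$$
By interchange,
$$L_{ab}=\big((\gamma_am_0)\circ_2\beta_a\circ_2(\gamma^am_1)\big)\,\theta,\qquad R_{ab}=\gamma\,\big((m_0\theta_b)\circ_2\beta'_b\circ_2(m_1\theta^b)\big).$$
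So $L_{ab}=:L_a$ does not depend on $b$, and $R_{ab}=:R_b$ does not depend on $a$.

Whisker $\alpha_{ab}$ and $\bar\alpha_{ab}$ in direction $2$ by $e_3(\gamma_am_0\theta_b)$ and $e_3(\gamma^am_1\theta^b)$. This gives cells $L_a\to R_b$ and $R_b\to L_a$ in direction $3$. Let $\Omega$ be the composite
$$L_0\xrightarrow{\alpha_{00}}R_0\xrightarrow{\bar\alpha_{10}}L_1\xrightarrow{\alpha_{11}}R_1\xrightarrow{\bar\alpha_{01}}L_0.$$
This is a $\{1,2,3\}$-cell of $Y$ with the same boundary as $e_3L_0$. By additivity, $c(\Omega)=1$, whereas $c(e_3L_0)=0$.

The homs of $A$ are discrete, so $\psi$ sends each $\alpha_{ab}$ and $\bar\alpha_{ab}$ to an identity in direction $3$. Hence $\psi\Omega=\psi(e_3L_0)$. If $\psi$ were a gregarious equivalence, then $\Omega$ and $e_3L_0$ would be homotopic relative to their boundary, by (2.1).

If $N=\{1,2,3\}$, homotopic top cells are equal, which is a contradiction. Otherwise, choose $i\in N\setminus\{1,2,3\}$. By Lemma 5.4, the two cells are joined by a morphism in direction $i$ of $Y^{\{1,2,3\}}(\partial\Omega)$. This is a $4$-dimensional cell of $Y$ whose other six facets are degenerate. The cocycle condition gives $c(\Omega)=c(e_3L_0)$, again a contradiction. ∎

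### 7.3. Failure of the recipe

**Proposition 7.4.** *If $|N|\ge3$, there is an admissible set that is not realized by any model structure.*

*Proof.* We build a set $J$ such that $J$-injectivity forces $\gamma$ and $\theta$ to exist, while $\mathbb K$ is $J$-injective.

*The set $J$.* Let $\Gamma$ be the free $N$-fold category on the arrows $f_0,f_1\colon0\to1$ and $w\colon1\to4$ in direction $1$. Obtain $U$ from $\Gamma$ by freely attaching a $2$-cell $\xi\colon f_0w\Rightarrow f_1w$. Obtain $V$ from $\Gamma$ by freely attaching a $2$-cell $\gamma\colon f_0\Rightarrow f_1$. Factor the functor $U\to V$ under $\Gamma$ given by $\xi\mapsto\gamma w$ as a cofibration $k\colon U\to V'$ followed by a trivial fibration $V'\to V$.

Define $k'$ in the same way from $g_0,g_1,w'$, whiskering on the other side. The set $J=J(\{k,k'\})$ is admissible by Lemma 6.2.

*The object $\mathbb K$ is $J$-injective.* Write $W/\Gamma=1\sqcup_\Gamma W$. This defines a left Quillen functor from objects under $\Gamma$ to objects under $1$, and $U,V',V$ are cofibrant under $\Gamma$. The map $U/\Gamma\to V/\Gamma$ is an isomorphism, because $w$ becomes an identity. Therefore $k/\Gamma$ is a gregarious trivial cofibration.

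The same then holds for $(\nabla k)/\Gamma$, by 2-out-of-3: its composite with a pushout of $k/\Gamma$ is the trivial cofibration $\iota_0/\Gamma$. By induction it holds for every $(\nabla^nk)/\Gamma$.

Now $\mathbb K$ has exactly one cell of each type of dimension at most $2$. So every functor from the domain of $\nabla^nk$ to $\mathbb K$ factors through the quotient by $\Gamma$. It then extends along $\nabla^nk$, because $\mathbb K$ is fibrant in the gregarious model structure. The same argument applies to $k'$.

*The contradiction.* Suppose that a model structure $\mathcal M$ realizes $J$. Let $A\to X$ be a fibrant replacement in $\mathcal M$. Factor the composite $\tilde A\to A\to X$ as a cofibration $\tilde A\to Y$ followed by a trivial fibration $\psi\colon Y\to X$. By 2-out-of-3, $\tilde A\to Y$ is a trivial cofibration of $\mathcal M$. As $\mathbb K$ is fibrant in $\mathcal M$, the functor $c$ extends to $Y$.

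Since $f_0w=f_1w$ in $A$, the functor $\Gamma\to A\to X$ extends to $U$, by sending $\xi$ to an identity. It extends further to $V'$, because $X$ is $k$-injective. The $2$-cell $\gamma$ lifts along $V'\to V$, so $X$ contains a $2$-cell $f_0\Rightarrow f_1$. Using $k'$, it also contains a $2$-cell $g_0\Rightarrow g_1$.

Both $2$-cells lift along the trivial fibration $\psi$ to $2$-cells of $Y$ with the required boundaries. This contradicts Lemma 7.3. ∎

**Theorem 7.5.** *For a nonempty set $N$, the following are equivalent:*

1. *$|N|\le2$;*
2. *the gregarious model structure on $\mathrm{Cat}^N$ is left proper;*
3. *every admissible set is realized by a model structure.*

*Proof.* For $|N|=1$, every object is cofibrant, so the model structure is left proper. For $|N|=2$, left properness is proved in [MSV, §4]. Thus (1) implies (2). Theorem 6.4(b) shows that (2) implies (3), and Proposition 7.4 shows that (3) implies (1). ∎

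**Remark 7.6.** Lemma 7.3 also exhibits the failure of left properness directly. Obtain $Y$ from $\tilde A$ by freely attaching $\gamma$ and $\theta$. Then $c$ extends to $Y$, since $\mathbb K$ has a unique $\{1,2\}$-cell. Hence the pushout of the trivial fibration $\tilde A\to A$ along the cofibration $\tilde A\to Y$ is not a gregarious equivalence.
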